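\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,times,enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\Det}{\operatorname{Det}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_Q}
\newcommand{\defn}{\textbf}

\begin{document}

\title[Nondegenerate hypermatrices of every format]{Asymptotic Enumeration of Nondegenerate Hypermatrices of Every Format}
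\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically the number of hypermatrices over $\FF_q$ with nonzero hyperdeterminant, in every format with a fixed number of directions and for every $q$. Their proportion equals an Euler product, up to an error that decays faster than any power of the size of the format. For $n\times n\times n$ hypermatrices the proportion tends to $\prod_{j\ge1}(1-q^{-j})^{j(j+1)/2}$. For three-dimensional boundary formats with all sides growing, it tends to the reciprocal of MacMahon's generating function for plane partitions at $1/q$. When only two sides grow, the Euler factors involve the corank distribution of a random matrix. As an application, we find the average number of non-effective divisor classes of degree $g-1$ on smooth plane curves of large degree over a fixed finite field.
\end{abstract}
\maketitle

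\section{Introduction}

This paper asks how many hypermatrices over a finite field are nondegenerate. For matrices the answer is classical. The proportion of $n\times n$ matrices over $\FF_q$ that are invertible is $(1-q^{-1})\cdots(1-q^{-n})$, which tends to the reciprocal of the generating function for integer partitions at $1/q$. Haglund \cite{haglund} refined this count by forcing entries to vanish, and so connected it with $q$-rook theory.

In higher dimensions the determinant is replaced by the hyperdeterminant of Cayley and of Gelfand, Kapranov, and Zelevinsky \cite{gkz}, and few counts are known. Musiker and Yu \cite{musiker} treated the format $2\times2\times2$ and proposed a formula for $2\times\cdots\times2$. Aitken \cite{aitken} showed that the nondegenerate $2\times k\times(k+1)$ hypermatrices form a single orbit, counted them, and asked about $3\times k\times(k+2)$ and larger formats. Koprowski and Lewis \cite{kl} developed a rook theory for Aitken's format and again raised the problem of other formats \cite[\S5.2]{kl}. As they point out, one cannot expect a transitive group action there.

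The question also arises in cryptography. Narayanan \cite{narayanan} studied how to sample nondegenerate tensors, and Ran and Samardjiska \cite{ran} exploited trilinear forms that have a singular point over $\FF_q$. A degenerate hypermatrix, however, may have singular points only over an enormous extension of $\FF_q$. Moreover, the hyperdeterminant of format $n\times n\times n$ has degree exponential in $n$, so general bounds for the number of zeros of a polynomial say nothing when $q$ is fixed.

Our main result (Theorem~\ref{thm:main}) is an asymptotic solution of the enumeration problem in all formats with a fixed number of directions, uniformly in $q$. Here are four of the limits it gives for the proportion of nondegenerate hypermatrices as $n\to\infty$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c}
\text{format}&\text{limiting proportion}\\ \hline
n\times n\times n&\prod_{j\ge1}(1-q^{-j})^{j(j+1)/2}\\
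(2n-1)\times n\times n&\prod_{j\ge1}(1-q^{-j})^{j}\\
(n+2)\times n\times3&\prod_{j\ge1}(1-q^{-j})^{\min(j,3)}\\
n\times n\times3&(1-q^{-2})(1-q^{-3})(1-q^{-4})\prod_{j\ge1}(1-q^{-j})^{\min(j,3)}
\end{array}
\]

The closest earlier work is Poonen's Bertini theorem over finite fields \cite{poonen}, with its extensions by Bucur and Kedlaya \cite{bk} and by Erman and Wood \cite{ew}. From these papers we take the plan of sieving over closed points. In them, the variety is fixed and the degree grows, and singular points of large degree are controlled by adding random $p$th powers, where $p$ is the characteristic. A multilinear form has no room for $p$th powers. We use instead the fact that a form over $\FF_q$ which is singular at a point is also singular at the Frobenius images of that point, and we apply B\'ezout's theorem to many of these images at once. Imposing conditions at a point and its Frobenius image goes back at least to St\"ohr and Voloch \cite{sv}. Our treatment of kernels of random matrices follows the moment method, as used for example by Wood \cite{wood}.

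Section~\ref{sec:prelim} contains the definitions and the sieve. In Section~\ref{sec:main} we state the main theorem, reduce it to two overlapping ranges of formats, and work out special cases. Section~\ref{sec:frob} develops the tools for singular points of large degree. Section~\ref{sec:thick} treats formats with at least three long sides, and Section~\ref{sec:thin} treats formats with only two. In Section~\ref{sec:further} we show that the Musiker--Yu formula fails in high dimension and list some open questions.

\section{Hypermatrices and Nondegeneracy}\label{sec:prelim}

Fix $r\ge3$. We consider formats $(k_1+1)\times\cdots\times(k_r+1)$ with $k_1\ge k_2\ge\cdots\ge k_r\ge1$, and put
\begin{gather*}
m=k_1+\cdots+k_r,\qquad h=k_3+\cdots+k_r,\qquad u=k_1-k_2,\qquad \delta=h-u,\\
a=k_1+1,\qquad b=k_2+1,\qquad X_i=\PP^{k_i}\times\cdots\times\PP^{k_r}.
\end{gather*}
The hyperdeterminant is nontrivial exactly when $\delta\ge0$ \cite[Ch.~14, Thm.~1.3]{gkz}, and we always assume this. The \defn{boundary formats} are those with $\delta=0$. We write $\Fb$ for an algebraic closure of $\FF_q$ and $F$ for the Frobenius map, which raises coordinates to the $q$th power. Implied constants, and the meaning of ``large'', may depend on $r$ but never on $q$.

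\begin{definition}
We identify a hypermatrix with the multilinear form $f$ on $X_1$ whose coefficients are its entries. A \defn{singular point} of $f$ is a point of $X_1(\Fb)$ at which $f$ and all its first partial derivatives vanish. We say that $f$ is \defn{nondegenerate} if it has no singular point. We denote by $\cP$ the proportion of nondegenerate hypermatrices of the given format over $\FF_q$.
\end{definition}

Normalize the hyperdeterminant $\Det$ to be irreducible over $\ZZ$. Then $f$ is nondegenerate if and only if $\Det(f)\neq0$. In characteristic zero this is the definition of $\Det$. In general, the pairs consisting of a form and a singular point make up a vector bundle over the $\ZZ$-scheme $X_1$. Its image in the space of forms is closed and irreducible, so it is the closure of its generic fiber, which is the zero set of $\Det$.

A \defn{closed point} is an orbit of $F$, and its \defn{degree} is its size. The degree of a finite set of closed points is the sum of their degrees. A product of at most $r$ projective spaces, of total dimension $n$, has at most $2^rQ^n$ points over $\FF_Q$. We use the following form of Brun's sieve.

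\begin{lemma}\label{lem:sieve}
Let $Z$ be a random set of closed points of such a product. Let $\pi_y\in[0,1]$ be numbers, indexed by the closed points, with $\pi_y=O(q^{-(n+1)\deg y})$, and put $\pi_D=\prod_{y\in D}\pi_y$. Then $\sum_D\pi_D=O(1)$. For every $R\geq 1$, the probability that $Z$ has no point of degree at most $R$ differs from $\prod_y(1-\pi_y)$ by at most
\[
\sum_{\deg D\le2R}\bigl|\Pr(D\subseteq Z)-\pi_D\bigr|+O(q^{-R/2}).
\]
\end{lemma}

\begin{proof}
We have $\sum_D\pi_Dq^{\deg D/2}=\prod_y(1+\pi_yq^{\deg y/2})=O(1)$, so the sum of $\pi_D$ over $\deg D>R$ is $O(q^{-R/2})$. Consider the sum of $(-1)^{|D|}$ over all $D\subseteq Z$ of degree at most $R$. It equals $1$ if $Z$ has no point of degree at most $R$. If $Z$ has such a point $y$, pair each $D\not\ni y$ with $D\cup\{y\}$. This shows that the absolute value of the sum is at most the number of $D\subseteq Z$ with $R<\deg D\le2R$. Now take expectations.
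\end{proof}

\section{Main Theorem}\label{sec:main}

For a prime power $Q$, put $\eta_c(Q)=\prod_{j=1}^c(1-Q^{-j})$, allowing $c=\infty$. Let $\nu_c(Q)$ be the probability that $h$ uniformly random bilinear forms on $\FF_Q^{c+u}\times\FF_Q^{c}$ have no common zero in $(\PP^{c+u-1}\times\PP^{c-1})(\Fb)$. Thus $\nu_0=1$ and $\nu_1=\prod_{j=\delta}^h(1-Q^{-j})$, while $\nu_c=0$ for $2c\ge\delta+2$ by a dimension count. Define
\[
\theta(Q)=\sum_{0\le2c\le\delta+1}\frac{Q^{-c(c+u)}\,\eta_\infty(Q)}{\eta_c(Q)\,\eta_{c+u}(Q)}\,\nu_c(Q)
\qquad\text{and}\qquad
\cE=\prod_{z}\theta(q^{\deg z}),
\]
where $z$ runs over the closed points of $X_3$.

\begin{thm}\label{thm:main}
For every $r\ge3$ there is an $m_0$ with the following property. For every prime power $q$ and every format with $r$ directions, $\delta\ge0$, and $m\ge m_0$,
\[
|\cP-\cE|\le q^{-m^{1/(200r)}}.
\]
\end{thm}

When the third side is long, the Euler product simplifies. Write $[n]_t=1+t+\cdots+t^{n-1}$, and define integers $\beta_j$ and a number $\cH$ by
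\begin{gather*}
H(t)=\sum_{j\ge1}\beta_jt^j=\frac{t^{1-\delta}}{1-t}\Bigl(1-\prod_{j\ge\delta}(1-t^j)\Bigr)[k_3+1]_t\cdots[k_r+1]_t,\\
\cH=\prod_{j\ge1}(1-q^{-j})^{\beta_j}=\exp\Bigl(-\sum_{e\ge1}\frac{H(q^{-e})}{e}\Bigr).
\end{gather*}

\begin{thm}\label{thm:product}
If $k_3$ is large in terms of $r$, then $|\cE-\cH|\le q^{-k_3^{1/4}}$ for every $q$.
\end{thm}

Both theorems follow from the next two propositions, which are proved in Sections~\ref{sec:thick} and~\ref{sec:thin}. Call a format \defn{thick} if $m\le k_3^{41r}$, and \defn{thin} if $(k_3+1)\cdots(k_r+1)\le m^{1/40}$.

\begin{prop}\label{prop:thick}
For thick formats with $m$ large, $|\cP-\cH|\le q^{-k_3^{1/3}}$.
\end{prop}

\begin{prop}\label{prop:thin}
For thin formats with $m$ large, $|\cP-\cE|\le q^{-m^{1/21}}$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:product}]
The numbers $\cE$ and $\cH$ depend only on $q$, $u$, and $k_3,\ldots,k_r$. To compare them we may therefore take $k_2=(k_3+1)^{40r}$ and $k_1=k_2+u$. For large $k_3$ this format is both thick and thin, and Theorem~\ref{thm:product} follows. Theorem~\ref{thm:main} holds for thin formats by Proposition~\ref{prop:thin}. Any other format has $m<(k_3+1)^{40r}$, so it is thick when $m$ is large. For it we combine Proposition~\ref{prop:thick} with Theorem~\ref{thm:product}.
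\end{proof}

\subsection{The cubic case}
If $k_1=\cdots=k_r=k$, then $\delta\ge k$, and $H(t)=t/(1-t)^r+O(t^k)$ for $0\le t\le1/2$. This gives the following.

\begin{cor}
As $n\to\infty$, the proportion of nondegenerate $n\times\cdots\times n$ hypermatrices over $\FF_q$ with $r\ge3$ directions tends to $\prod_{j\ge1}(1-q^{-j})^{\binom{j+r-2}{r-1}}$.
\end{cor}

For example, about $1.2\%$ of large $n\times n\times n$ hypermatrices over $\FF_2$ are nondegenerate.

\subsection{The case of boundary format}
If $\delta=0$, then $\theta(Q)=\prod_{j>h}(1-Q^{-j})$. The formula for the zeta function of $X_3$ shows that $\cE=\cH$ exactly, with
\[
H(t)=\frac{t}{1-t}\,[k_3+1]_t\cdots[k_r+1]_t.
\]
In three dimensions this gives $\cE=\prod_{j\ge1}(1-q^{-j})^{\min(j,k_3+1)}$. For $k_3=1$ this is the limit of Aitken's exact formula \cite[Prop.~3.1]{aitken}. As $k_3\to\infty$ it tends to the reciprocal of MacMahon's function.

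\subsection{The case \texorpdfstring{$n\times n\times3$}{n x n x 3}}
Here $h=2$ and $u=0$, so
\[
\theta(Q)=(1-Q^{-4})\prod_{j\ge3}(1-Q^{-j})
\qquad\text{and}\qquad
\cE=\frac{\eta_4(q)\,\eta_\infty(q)^3}{\eta_1(q)^2\,\eta_2(q)}.
\]

\begin{cor}
For a smooth plane curve $C$ over $\FF_q$ of degree $n$ and genus $g$, let $N(C)$ be the number of line bundles of degree $g-1$ on $C$ with no nonzero section. As $n\to\infty$, the average of $N(C)/q^g$ tends to $(1+q^{-2})\prod_{j\ge2}(1-q^{-j})$.
\end{cor}

\begin{proof}
View a hypermatrix as an $n\times n$ matrix $M$ of linear forms on $\PP^2$. A point where $M$ has corank at least $2$ is singular on $\{\det M=0\}$. It also lies under a singular point of the hypermatrix, since two bilinear forms on $\PP^1\times\PP^1$ have a common zero. At a point of corank $1$ with kernel vectors $x$ and $y$, the differential of $\det M$ is a nonzero multiple of $x\,dM\,y$. Hence $M$ is nondegenerate if and only if $\det M$ defines a smooth curve.

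By \cite[Prop.~3.1]{beauville}, the cokernels of these matrices, as maps $\mathcal O(-2)^n\to\mathcal O(-1)^n$, are exactly the line bundles in the statement. Minimal resolutions are unique, so each line bundle corresponds to one orbit of $\GL_n(\FF_q)^2$, with stabilizer $\FF_q^\times$. Thus $q^{3n^2}\cP=|\GL_n(\FF_q)|^2(q-1)^{-1}\sum_CN(C)$. The proportion of ternary forms of degree $n$ that define smooth curves tends to $\eta_3(q)$ \cite[Thm.~1.1]{poonen}. Since $\binom{n+2}{2}+g=n^2+2$, the average tends to $\cE\eta_1^2/(\eta_\infty^2\eta_3)$, which is the stated number.
\end{proof}

\section{Frobenius images and points of large degree}\label{sec:frob}

From now on $m$ is large and $\Lambda=m^6$. A \defn{variety} is an irreducible closed subset of an affine space over $\Fb$.

\begin{definition}
The \defn{$t$-weight} of a variety $Y$ is $w_t(Y)=(\deg Y)(\Lambda q^t)^{\dim Y}$. The weight of a finite family of varieties is the sum of their weights.
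\end{definition}

Suppose that a polynomial of degree $\Delta$ does not vanish identically on $Y$. By B\'ezout's theorem, the components of its zero set on $Y$ have total $t$-weight at most $\Delta(\Lambda q^t)^{-1}w_t(Y)$. By repeating this, we see that \emph{imposing any number of equations of degree at most $\Lambda q^t$ does not increase the total $t$-weight}.

We also need the version for two groups of variables \cite[\S8.4]{fulton}. For a variety $Z\subseteq\Aff^n\times\Aff^{n'}$, let $\deg_iZ$ be the intersection number of its closure in $\PP^n\times\PP^{n'}$ with $i$ hyperplanes from the first factor and $\dim Z-i$ from the second. These are nonnegative integers, not all zero. For $\lambda>0$ put $\psi_\lambda(Z)=\sum_i\lambda^i\deg_iZ$. If a polynomial of bidegree at most $(\Delta,\Delta')$ does not vanish identically on $Z$, then the components $Z'$ of its zero set on $Z$ satisfy $\sum\deg_iZ'\le\Delta\deg_{i+1}Z+\Delta'\deg_iZ$. Therefore
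\begin{equation}\label{eq:bezout}
\sum_{Z'}\psi_\lambda(Z')\le(\Delta/\lambda+\Delta')\,\psi_\lambda(Z).
\end{equation}

The next lemma is our main tool. Suppose that $\dim Y+1$ equations remain independent at $t$ successive Frobenius images of a point. The lemma then saves a factor $q^{-t}$, however large the degree of the point may be.

\begin{lemma}\label{lem:frob}
Let $V$ be a finite-dimensional $\FF_q$-space, and let $e_1,\ldots,e_k$ be linear maps from $V$ to the polynomials over $\FF_q$ of degree at most $\Delta$ on $\Aff^n$, where $\Delta\ge1$. For $t\geq1$, let $\rho_t(x)$ be the rank of the functionals
\[
g\mapsto e_i(g)(F^\tau x)\qquad(1\le i\le k,\ 0\le\tau<t)
\]
on $V\otimes\Fb$. Let $Y\subseteq\Aff^n$ be a variety and let $\rho\le\Lambda/\Delta$ be an integer. For uniform $f\in V$, the probability that the $e_i(f)$ have a common zero $x\in Y$ with $\rho_t(x)\ge\rho$ is at most $3w_t(Y)q^{-\rho}$.
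\end{lemma}

\begin{proof}
We may assume that $\rho\ge1$ and that the event is nonempty. Put $N=\dim V$ and $j=\dim Y$, and choose a point $x_f$ as in the statement for each $f$ in the event. The polynomials $e_i(g)(F^\tau x)$ on $\Aff^N\times\Aff^n$ have bidegree at most $(1,\Delta q^{t-1})$. They vanish at each $(f,x_f)$, because $f$ is defined over $\FF_q$.

Choose $\rho$ general $\Fb$-linear combinations $\Psi_1,\ldots,\Psi_\rho$ of these polynomials. They are linearly independent as functionals of $g$ on an open set $Y^\circ\subseteq Y$ containing the finitely many $x_f$. Let $Z_l$ be the closure of the vector bundle $\{\Psi_1=\cdots=\Psi_l=0\}$ over $Y^\circ$. It has dimension $N+j-l$ and is a component of $Z_{l-1}\cap\{\Psi_l=0\}$. Take $\lambda=(\rho\Delta q^{t-1})^{-1}$. Since $\psi_\lambda(Z_0)=\lambda^N\deg Y$, inequality \eqref{eq:bezout} gives $\psi_\lambda(Z_\rho)\le(1+1/\rho)^\rho\lambda^{N-\rho}\deg Y$. Hence
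\[
\psi_q(Z_\rho)\le(q/\lambda)^{N+j-\rho}\psi_\lambda(Z_\rho)\le3q^{N-\rho}(\rho\Delta q^t)^j\deg Y\le3q^{N-\rho}w_t(Y).
\]

It remains to show that the projection to $\Aff^N$ of any variety $Z$ contains at most $\psi_q(Z)$ points of $\FF_q^N$. This is clear if the projection is a point. Otherwise some coordinate $c$ of $\Aff^N$ is nonconstant on $Z$. Cut $Z$ by $c^q-c$, which has bidegree $(q,0)$, and use \eqref{eq:bezout} and induction on the dimension.
\end{proof}

For a polynomial $g$, let $Jg$ be the vector formed by $g$ and its first partial derivatives.

\begin{cor}\label{cor:tangent}
Let $V$ be a space of polynomials over $\FF_q$ of degree at most $r$ in at most $m$ variables, and fix polynomials $f_1,\ldots,f_\mu$ of the same kind. Let $E_x$ be the space of functionals $g\mapsto c\cdot Jg(x)$ on $V\otimes\Fb$, where $c$ is orthogonal to every $Jf_l(x)$. Let $Y$ be a variety, $\rho$ an integer, and $1\le t\le m^2$. For uniform $g\in V$, the probability that some $x\in Y$ satisfies
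\[
Jg(x)\in\operatorname{Span}\{Jf_l(x)\}_l\qquad\text{and}\qquad\dim(E_x+E_{Fx}+\cdots+E_{F^{t-1}x})\ge\rho
\]
is $O(m)\,w_t(Y)q^{-\rho}$.
\end{cor}

\begin{proof}
We may assume $\rho\le t(m+1)$. Fix the rank $n\le m+1$ of the vectors $Jf_l(x)$. Apply Lemma~\ref{lem:frob} to the $(n+1)\times(n+1)$ minors formed from $Jg$ and $n$ of the $Jf_l$. These are linear in $g$, have degree at most $r(m+1)$, and span $E_{F^\tau x}$ at $F^\tau x$.
\end{proof}

The last lemma of this section is a weighted form of the argument, used in \cite{poonen}, of imposing random equations one at a time.

\begin{lemma}\label{lem:cut}
Let $V$ be a space of polynomials over $\FF_q$ of bidegree at most $(r,1)$ on $\Aff^n\times\Aff^{n'}$. Call a point \defn{$d$-rich} if the values of $V$ there form an $\FF_q$-space of dimension at least $d$. Let $Y\subseteq\Aff^n$ be a variety, and let $f_1,\ldots,f_\mu\in V$ be independent and uniform, where $n'\le\mu\le m$. There is a family $\cY$ of varieties, determined by the $f_l$ and contained in their common zero set, that covers all their $d$-rich common zeros in $Y\times\Aff^{n'}$ and satisfies the following.
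\begin{enumerate}[label=(\alph*)]
\item If $n'=0$ and $d\ge t$, then $\mathbb E\,w_t(\cY)\le3q^{-t\mu}w_t(Y)$.
\item If $q^{d-t}\ge2m\Lambda$, then $\mathbb E\,w_t(\cY)\le9(2\Lambda)^{\dim Y}q^{t(n'-\mu)}w_t(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the single variety $Y\times\Aff^{n'}$. At step $l$, discard the members with no $d$-rich point, and replace each remaining member $Z$ by the components of $Z\cap\{f_l=0\}$. The probability that $f_l$ vanishes identically on $Z$ is at most $q^{-d}$. In (a), each step therefore multiplies the expected weight by at most $q^{-d}+r/(\Lambda q^t)\le(1+1/m)q^{-t}$.

For (b), use the quantity $\psi_\Lambda(Z)(2\Lambda q^t)^{\dim Z}$. It is at least $w_t(Z)$, because $\deg Z\le\sum_i\binom{\dim Z}{i}\deg_iZ$. Its initial value is $w_t(Y)(2\Lambda)^{\dim Y}(2\Lambda q^t)^{n'}$. By \eqref{eq:bezout}, each step multiplies its expected total by at most
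\[
q^{-d}+\frac{1+r/\Lambda}{2\Lambda q^t}\le\frac{1+2/m}{2\Lambda q^t}.\qedhere
\]
\end{proof}

\section{Thick formats}\label{sec:thick}

In this section we prove Proposition~\ref{prop:thick}. Put
\[
\ell=k_3,\qquad R=\lfloor\ell^{2/5}\rfloor,\qquad L=\lceil\ell^{1/8}\rceil,\qquad T=\lceil\ell^{9/8}\rceil.
\]
We have $\log m=O(\log\ell)$ and $u\le h=O(\ell)$. Let $f$ be a uniformly random hypermatrix.

\subsection{Singular points of small degree}

The $a$ slices of $f$ in the first direction are independent random forms on $X_2$, which has dimension $n=k_1+\delta$. Let $Z$ be the set of closed points of $X_2$ that lie under a singular point of $f$. Thus $y\in Z$ exactly when the slices vanish at $y$ and their differentials there are linearly dependent. In that case there is a singular point of the same degree above $y$.

Let $\varphi_Q(i,j)$ be the probability that $i$ random vectors in $\FF_Q^j$ are dependent. Then $\varphi_Q(i,j)\le2Q^{i-j-1}$ and
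\begin{equation}\label{eq:phi}
Q^{-\delta}\le\varphi_Q(a,n)=1-\prod_{j=\delta}^n(1-Q^{-j})\le2Q^{-\delta}.
\end{equation}
As in \cite{bk}, put $\pi_y=Q^{-a}\varphi_Q(a,n)\le2Q^{-n-1}$, where $Q=q^{\deg y}$.

\begin{lemma}\label{lem:thicksmall}
The probability that $f$ has no singular point of degree at most $R$ is $\cH+O(q^{-R/2})$.
\end{lemma}

\begin{proof}
With $Q=q^e$, the number of closed points of $X_2$ of degree $e$ is
\[
e^{-1}Q^n\bigl([k_2+1]_{1/Q}\cdots[k_r+1]_{1/Q}+O(Q^{-n/2})\bigr).
\]
By \eqref{eq:phi}, the sum of $\pi_y$ over these points is $e^{-1}H(1/Q)+O(Q^{-\ell})$. Hence $\prod_y(1-\pi_y)=\cH+O(q^{-\ell})$. By Lemma~\ref{lem:sieve}, it suffices to show that $\sum_{\deg D\le2R}|\Pr(D\subseteq Z)-\pi_D|=O(q^{-\ell/2})$. Let $D$ have degree $e$, with $1\le e\le2R$. Call $D$ \defn{good} if its $e$ geometric points have linearly independent components in $\PP^{k_2}$ and also in $\PP^{k_3}$.

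\emph{Sets that are not good.} If $D\subseteq Z$, then $D$ lifts to an $F$-stable set $\widetilde D\subseteq X_1$ of $e$ singular points. Divide the coordinates of $\PP^{k_i}$ by a linear form over $\Fb$ that vanishes nowhere on $\widetilde D$. The resulting functions on $\widetilde D$ span a subspace $U_i$ of the algebra $\Fb^e$, with $1\in U_i$. Let $M_i$ be the span of the products $\prod_{j\ne i}U_j$, and put $u_i=\dim U_i$ and $d_i=\dim M_i$. Note that $d_i\ge u_j$ for $j\ne i$.

The $i$th components of $\widetilde D$ span a $u_i$-dimensional space defined over $\FF_q$. So there are at most $q^{\sum k_iu_i+O(e^2)}$ sets $\widetilde D$ with given $u_1,\ldots,u_r$. Change coordinates so that these spaces are coordinate subspaces, which single out a $u_1\times\cdots\times u_r$ box of entries. In direction $i$, each of the $k_i+1-u_i$ slices that miss the box must vanish on $\widetilde D$. This imposes $d_i$ linear conditions, and different slices involve disjoint sets of entries. Thus $f$ is singular along $\widetilde D$ with probability at most $q^{-\sum k_id_i+O(e^2)}$.

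We claim that $\Sigma=\sum k_i(d_i-u_i)$ is at least $\ell$. Suppose not. If $d_i\ge u_i$ for all $i$, then $d_i=u_i$ for $i\le3$, and so $u_2=u_3=d_1$. If $d_i<u_i$ for some $i$, then $u_j\le d_i<u_i\le d_j$ for all $j\ne i$, whence
\[
\Sigma\ge(m-2k_i)(u_i-d_i)+\sum_{j\ne i}k_j(d_i-u_j).
\]
We have $m-2k_1=\delta\ge0$, and $m-2k_i\ge\ell$ for $i\ne1$. So $i=1$, and again $u_2=u_3=d_1$. In both cases $U_2=U_3=M_1$, so $M_1$ is a subalgebra. It separates the points, so $u_2=u_3=e$ and $D$ is good. This contradiction proves the claim.

The sum of $\Pr(D\subseteq Z)$ over the sets that are not good is therefore at most $q^{-\ell+O(R^2)}$. The same holds for the sum of $\pi_D$, since there are at most $q^{ne-\ell+O(e^2)}$ such sets of degree $e$.

\emph{Good sets.} For a geometric point $y$ of $D$, choose linear forms $\lambda_2,\ldots,\lambda_r$ on the factors of $X_2$ that are nonzero at $y$, with $\lambda_2$ and $\lambda_3$ vanishing at the other points of $D$. The products $\lambda_2\cdots\lambda_r$ show that $D$ imposes $e$ independent conditions on forms. So all slices vanish on $D$ with probability $q^{-ae}$, and we condition on this. Their differentials along $D$ are then independent uniform elements of an $\FF_q$-subspace $\Gamma\subseteq\bigoplus_{y\in D}T_y^*$.

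Let $N_y\subseteq T_y^*$ consist of the covectors that vanish along the linear spans of $D$ in $\PP^{k_2}$ and $\PP^{k_3}$. It has codimension $\tau=2e-2$. In $\lambda_2\cdots\lambda_r$, replace one factor $\lambda_j$ by a linear form $\lambda$ that vanishes at $y$. The product vanishes on $D$, so $\Gamma$ spans each $T_y^*$ over the residue field. If $j>3$, or if $\lambda$ vanishes on all of $D$, the product also has zero differential at the other points. Hence $\Gamma$ contains $\bigoplus N_y$, and $\overline\Gamma=\Gamma/\bigoplus N_y$ has dimension at most $2e^2$.

Let $g$ be the codimension in $\overline\Gamma$ of the span of the images of the slices. Counting subspaces gives $\Pr(g\ge i)\le q^{-i(a-2e^2)}$. The images in $T_y^*/N_y$ have rank $\tau-g_y$, where $0\le g_y\le g$. Given the images in $\overline\Gamma$, the components in the $N_y$ are independent and uniform. So the events $y\in Z$ are then independent, with probabilities $\varphi_Q(a-\tau+g_y,n-\tau)$, where $Q=q^{\deg y}$. By \eqref{eq:phi}, this is $\varphi_Q(a,n)(1+O(Q^{\tau-\ell}))$ if $g=0$, and it is always at most $2Q^g\varphi_Q(a,n)$. Averaging over $g$ gives $\Pr(D\subseteq Z)=\pi_D(1+O(q^{-\ell/2}))$. Since $\sum\pi_D=O(1)$, we are done.
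\end{proof}

\subsection{Free sets of variables}

We now work in one of the at most $(m+1)^r$ standard affine charts $\Aff^m$ of $X_1$. Its variables fall into $r$ \defn{blocks}, one for each direction, and $i(v)$ denotes the block of the variable $v$. Let $V(S)$ be the space of polynomials over $\FF_q$ in a set $S$ of variables that have degree at most $1$ in each block. Let $V_i(S)$ be the subspace of those that do not involve block $i$.

\begin{definition}
Fix a point $x\in\Aff^m(\Fb)$. Let $M_i(S)\subseteq\Fb$ be the space of values of $V_i(S)$ at $x$, and put $d_i(S)=\dim_{\FF_q}M_i(S)$. Let $\rho_t(S)$ be the rank on $V(S)\otimes\Fb$ of the functionals $g(F^\tau x)$ and $\partial_vg(F^\tau x)$, for $v\in S$ and $0\le\tau<t$. The set $S$ is \defn{$t$-free} at $x$ if $\rho_t(S)=t(|S|+1)$.
\end{definition}

\begin{lemma}\label{lem:triangular}
If $S\subseteq S'$, then
\[
\rho_t(S')\ge\rho_t(S)+\sum_{v\in S'\setminus S}\min\bigl(t,d_{i(v)}(S)\bigr).
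\]
If $S$ is $t$-free, then $d_i(S)\ge t$ for every $i$, and every set containing $S$ is $t$-free.
\end{lemma}

\begin{proof}
By the theorem on Moore determinants \cite[\S1.3]{goss}, evaluation at $x,\ldots,F^{t-1}x$ has rank $\min(t,d_i(S))$ on $V_i(S)\otimes\Fb$. The functionals belonging to $v\in S'\setminus S$ vanish on $V(S)$. Testing them on the polynomials $vg$ with $g\in V_{i(v)}(S)$ gives the inequality. Now let $S$ be $t$-free. If $S$ contains a variable $v$ of block $i$, then $\partial_v$ maps $V(S)$ into $V_i(S)$. If not, then $V(S)=V_i(S)$. In either case $d_i(S)\ge t$, and the last assertion follows from the inequality.
\end{proof}

At a general point, about $\sqrt t$ variables suffice to make a $t$-free set.

\begin{lemma}\label{lem:generic}
Let $n=\lceil2\sqrt t\rceil$, and let $S$ consist of $5n$ variables from each of the first three blocks, so that $|S|\le45\sqrt t$. Then $S$ is $t$-free on a nonempty open subset of $\Aff^S$.
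\end{lemma}

\begin{proof}
Consider the set of integers
\[
I=[0,2n]\cup\{0,n,2n,\ldots,n^2\}\cup[n^2,n^2+2n],
\]
which has at most $5n$ nonzero elements. By Lemma~\ref{lem:triangular} we may shrink $S$ so that its variables are $x_i,y_i,z_i$ for $i\in I\setminus\{0\}$. Put $x_0=y_0=z_0=1$. Give the monomial $\mu=x_iy_jz_k$ the height $i+j+k$, and let $\mathbf v(\mu)\in\FF_q^{1+|S|}$ be its exponent vector preceded by a $1$.

We first show that for $n^2+3n\le w\le2n^2+2n$, the vectors of the monomials of heights $w$ and $w+1$ span $\FF_q^{1+|S|}$. A linear form vanishing on them gives an identity $c+A(i)+B(j)+C(k)=0$ for $i+j+k\in\{w,w+1\}$, with $A(0)=B(0)=C(0)=0$. For each $i\in I$ we can write $w-i=j+k$ with
\[
j\in[n,2n]\cup[n^2+n,n^2+2n],\qquad k\in\{0,n,\ldots,n^2\}.
\]
Comparing $(i,j,k)$ with $(i+1,j,k)$ shows that $A$ is constant on each of the two intervals in the definition of $I$. By symmetry, so are $B$ and $C$. Comparing $(i,j,k)$ with $(i+n,j-n,k)$ now shows that $A$ is constant on $\{0,n,\ldots,n^2\}$. Hence $A=0$. Likewise $B=C=0$, and so $c=0$.

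Since $n^2-n\ge2t$, we can choose sets $\mathcal B_0,\ldots,\mathcal B_{t-1}$ of monomials such that the vectors of each set form a basis, and all heights in $\mathcal B_\tau$ are less than all heights in $\mathcal B_{\tau+1}$. Evaluate the functionals $g$ and $v\partial_vg$ at the $t$ Frobenius images on these monomials, and substitute $x_i=y_i=z_i=\xi^i$ for an indeterminate $\xi$. This gives a square matrix whose column $\mu$ equals $\xi^{q^\tau\operatorname{height}(\mu)}\mathbf v(\mu)$ in the $\tau$th group of rows. Take the Laplace expansion along these groups. By the rearrangement inequality, the term that assigns $\mathcal B_\tau$ to group $\tau$ has strictly larger degree in $\xi$ than every other term. Its coefficient is nonzero, so the determinant is nonzero.
\end{proof}

The factor $\Lambda^m$ in the weight of the whole chart is too large for our purposes. The next lemma uses linearity to avoid paying for the variables in two of the blocks.

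\begin{lemma}\label{lem:eliminate}
Let $B$ be a set of variables in block $i$, with complement $S'$. Let $B'$ be either empty or a set of $|B|$ variables in one other block. Let $Y\subseteq\Aff^{S'\setminus B'}$ be a variety, $\rho$ an integer, and $1\le t\le m^2$. Consider the event that $f$ has a singular point in $Y\times\Aff^{B\cup B'}$ with $\rho_t(S')\ge\rho$ and $d_i(S')\ge t$, and also with $d_i(S')\ge t+L$ if $B'\ne\emptyset$. Its probability is at most
\[
m^{O(1+\dim Y)}\,w_t(Y)\,q^{t|B'|-\rho}.
\]
\end{lemma}

\begin{proof}
Write $f=g+\sum_{v\in B}vf_v$, where $g\in V(S')$ and the $f_v\in V_i(S')$ are independent and uniform. Let $y\in\Aff^{S'}$ be the projection of the singular point. Then every $f_v$ vanishes at $y$, and $Jg(y)$ lies in the span of the $Jf_v(y)$. Lemma~\ref{lem:cut} covers all possible $y$ by a family that depends only on the $f_v$ and has expected $t$-weight at most $m^{O(1+\dim Y)}w_t(Y)q^{t(|B'|-|B|)}$. Fix the $f_v$ and apply Corollary~\ref{cor:tangent} to $g$ on each member of this family. Orthogonality to the $Jf_v$ imposes at most $|B|$ conditions at each Frobenius image, so the rank there is at least $\rho-t|B|$.
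\end{proof}

\subsection{Singular points of large degree}

Together with Lemma~\ref{lem:thicksmall}, the next lemma proves Proposition~\ref{prop:thick}.

\begin{lemma}\label{lem:thicklarge}
The probability that $f$ is degenerate but has no singular point of degree at most $R$ is at most $q^{-R/5}$.
\end{lemma}

\begin{proof}
Choose a singular point $x$ of least degree and a chart containing it. When all components but one are fixed, the conditions for a singular point are linear in the remaining component. By minimality, for every $i$ the coordinates of $x$ outside block $i$ generate the field $\FF_q(x)$, whose degree exceeds $R$.

Let $s\le T$ be the largest integer for which some set $S$ of at most $45\sqrt s$ variables is $s$-free at $x$. The empty set is $1$-free, so $s\ge1$. Enlarge such a set $S$ as follows. Whenever some $d_i(S)$ is less than $s+2L$ and can be increased by adding at most two variables, add them. Each $d_i(S)$ is at least $s$ at the start. So the process stops at an $s$-free set $S$ of size
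\[
\kappa\le45\sqrt s+4rL\le\ell/4.
\]

For the first two cases below, choose a set $S''\supseteq S$ consisting of $\ell+u$ variables of block $1$, $\ell$ variables of block $2$, and all the variables of the other blocks. Then $|S''|=O(\ell)$, and there are $m^{O(\ell)}$ possible sets $S''$. Let $B$ and $B'$ be the remaining variables of blocks $1$ and $2$. Then $|B|=|B'|$, and $S'=S''\cup B'$ is the complement of $B$.

\emph{Case 1: $s=T$.} Take $t=T-L$. By Lemma~\ref{lem:triangular}, $\rho_t(S')=t(|S'|+1)$ and $d_1(S')\ge t+L$. Lemma~\ref{lem:eliminate} with $Y=\Aff^{S''}$ bounds the probability of this case by $m^{O(\ell)}q^{-t}\le q^{-\ell}$.

\emph{Case 2: $s<T$ and $d_i(S)\ge s+2L$ for all $i$.} The point $x$ projects into the locus in $\Aff^{S''}$ where no subset of $S''$ of size at most $45\sqrt{s+1}$ is $(s+1)$-free. This locus is defined by minors of degree at most $\Lambda q^s$, so its components have total $s$-weight at most $(\Lambda q^s)^{|S''|}$. Each component has dimension at most $|S''|-\ell/2$. Otherwise a transcendence basis of its function field, chosen among the variables, would include more than $\ell/2$ variables from each of the first three blocks, contrary to Lemma~\ref{lem:generic}.

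Take $t=s+L$. The total $t$-weight of the components is at most $m^{O(\ell)}q^{t|S''|-L\ell/2}$. By Lemma~\ref{lem:triangular},
\[
\rho_t(S')\ge s\kappa+t(|S'|-\kappa)\ge t|S'|-L\ell/4.
\]
Lemma~\ref{lem:eliminate}, summed over $s$ and $S''$, bounds the probability of this case by $m^{O(\ell)}q^{-L\ell/4}\le q^{-\ell}$.

\emph{Case 3: $s<T$ and $d=\min_jd_j(S)<s+2L$.} Let the minimum be attained at $i$, and put $M=M_i(S)$. By the construction of $S$, the space $M$ contains every coordinate of $x$ outside block $i$, and every product of two such coordinates from different blocks. We will use this to write the coordinates outside block $i$ as polynomials in the few variables of $S$.

If $d>R$, put $G=0$, and put $P_v=V_i(S)$ for each variable $v$ outside block $i$.

Suppose instead that $d\le R$. For $j\ne i$, let $U_j\subseteq M$ be the $\FF_q$-span of $1$ and the coordinates in block $j$. If two of the $U_j$ were equal to $M$, then $M$ would be a field containing $\FF_q(x)$, which is impossible. So $\dim U_j<d$ for some $j\le3$ with $j\ne i$. Add at most $rR$ variables to $S$ so that each $U_j$ is spanned by $1$ and coordinates indexed by $S$ in block $j$. Now $\kappa=|S|=O(R)$. Put $G=\ell/2$, and let $P_v$ be the space of affine-linear polynomials over $\FF_q$ in the variables of $S$ that lie in block $i(v)$.

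In both situations, let $B$ be the set of variables of block $i$ outside $S$, let $S'$ be its complement, and put $n=|S'\setminus S|$. For $v\in S'\setminus S$, the coordinate $x_v$ lies in the space $P_v(x)$ of values of $P_v$. The dimensions of these $n$ spaces add up to at most $dn-G$. Choose $p_v\in P_v$ uniformly, independently of each other and of $f$, and let $Y\subseteq\Aff^{S'}$ be the graph $\{v=p_v:v\in S'\setminus S\}$. The projection of $x$ lies on $Y$ with probability at least $q^{G-dn}$.

The graph has dimension $\kappa$ and degree at most $r^\kappa$. By Lemma~\ref{lem:triangular}, $\rho_d(S')\ge s(\kappa+1)+dn$. Fix the data $(s,d,i,S)$, which determine the spaces $P_v$. Apply Lemma~\ref{lem:eliminate} to each $Y$ with $t=d$ and $B'=\emptyset$, and average over $Y$. The probability that $f$ falls in Case~3 with these data is at most
\[
q^{dn-G}\cdot m^{O(\kappa+1)}q^{d\kappa-s(\kappa+1)-dn}\le m^{O(\kappa+1)}q^{-s-G+2L\kappa}.
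\]
For given $s$ and $\kappa$ there are $m^{O(\kappa+1)}$ choices of data. If $d\le R$, then $L\kappa=O(LR)=o(\ell)$, so the total is at most $q^{-\ell/3}$. If $d>R$, then $s\ge R/2$ and $L\kappa=O(L\sqrt s+L^2)=o(s)$. The total is then at most $\sum_{s\ge R/2}q^{-s/2}=O(q^{-R/4})$.

Adding the three cases and summing over the charts completes the proof.
\end{proof}

\section{Thin formats}\label{sec:thin}

In this section we prove Proposition~\ref{prop:thin}. Now put $R=\lfloor m^{1/20}\rfloor$ and $W=\Fb^{k_3+1}\otimes\cdots\otimes\Fb^{k_r+1}$. We have $u\le h<\dim W=O(\sqrt R)$ and $b\ge m/3$. We represent points of $X_3$ by rank-one tensors in $W$, so that distinct points give linearly independent vectors.

View $f$ as an $a\times b$ matrix of forms on $X_3$. In an affine chart around a point $z$, let $M$ be the value of this matrix and let $M_1,\ldots,M_h$ be its partial derivatives. Then $z$ lies under a singular point if and only if there are nonzero vectors $x,y$ over $\Fb$ with
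\begin{equation}\label{eq:bad}
xM=0,\qquad My=0,\qquad xM_1y=\cdots=xM_hy=0.
\end{equation}
Let $Z$ now be the set of closed points of $X_3$ with this property.

\subsection{Singular points of small degree}

The entries of $M$ need not be uniform in the residue field, and the matrices at different points are far from independent. Their kernels nevertheless behave as they would in the \defn{independent model}. In this model $M,M_1,\ldots,M_h$ are independent and uniform over the residue field $\FF_Q$, and are independent at different closed points. Let $\pi_z$ be the probability of \eqref{eq:bad} in the model.

\begin{lemma}\label{lem:model}
We have $\pi_z=O(Q^{-h-1})$ and $\prod_z(1-\pi_z)=\cE+O(q^{-b/3})$.
\end{lemma}

\begin{proof}
By the usual count of matrices of given rank, the right and left kernels of $M$ have dimensions $c$ and $c+u$ with probability
\[
Q^{-c(c+u)}\frac{\eta_a\eta_b}{\eta_{b-c}\,\eta_c\,\eta_{c+u}}=O(Q^{-c(c+u)}).
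\]
Given $M$, the $M_i$ restrict to uniform bilinear forms on the kernels. So $1-\pi_z=\theta(Q)+O(Q^{-b/2})$, which gives the second assertion.

For the first, put $n=c(c+u)$. The values of $c$ with $n>h$ contribute $O(Q^{-h-1})$. Suppose that $1\le n\le h$, and regard the forms as a linear map $\FF_Q^n\to\FF_Q^h$. If they have a common zero, then either they have one over $\FF_Q$, or the kernel of this map has dimension at least $2$. These events have probabilities $O(Q^{2c+u-2-h})$ and $O(Q^{2n-2h-4})$. Multiplying by $Q^{-n}$ and summing over $c$ gives $O(Q^{-h-1})$.
\end{proof}

\begin{lemma}\label{lem:thinsmall}
The probability that $Z$ has no point of degree at most $R$ is $\cE+O(q^{-R/2})$.
\end{lemma}

\begin{proof}
There are $q^{O(Rh)}$ sets $D$ of degree at most $2R$. By Lemmas~\ref{lem:sieve} and~\ref{lem:model}, it suffices to show that $\Pr(D\subseteq Z)=\pi_D+O(Rq^{-R^2})$ for each of them.

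A \defn{frame} at $z$ consists of subspaces $N\subseteq\FF_Q^a$ and $N'\subseteq\FF_Q^b$ of dimensions at most $3R$, together with $h$ bilinear forms on $N\times N'$. It \defn{holds} if $NM=0$, $MN'=0$, and the $M_i$ restrict to the given forms. A frame on $D$ is a choice of a frame at each point of $D$. We first show that
\begin{equation}\label{eq:frames}
\sum_{\text{frames on }D}\bigl|\Pr(\text{the frame holds})-\Pr\nolimits_{\mathrm{model}}(\text{the frame holds})\bigr|\le q^{-b+O(R^5)}.
\end{equation}

Let $z_\sigma$ be the geometric points of $D$, and let $N_\sigma\subseteq\Fb^a$ and $N'_\sigma\subseteq\Fb^b$ be the corresponding conjugates of the subspaces. Let $W_\sigma\subseteq W$ be the $(h+1)$-dimensional tangent space at $z_\sigma$ to the cone over $X_3$. The frame prescribes the restriction of $f$ to each of the spaces
\[
L_\sigma=(N_\sigma\otimes\Fb^b\otimes z_\sigma)+(\Fb^a\otimes N'_\sigma\otimes z_\sigma)+(N_\sigma\otimes N'_\sigma\otimes W_\sigma).
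\]
Its probability in the model is $q^{-\sum\dim L_\sigma}$. Suppose that the sums $A=\sum N_\sigma$ and $A'=\sum N'_\sigma$ are both direct. Choose complements to them and decompose $\Fb^a\otimes\Fb^b\otimes W$ into the resulting blocks. Each $L_\sigma$ is the sum of its parts in these blocks. The only blocks shared by different $L_\sigma$ are the $N_\sigma\otimes N'_\tau\otimes W$ with $\sigma\ne\tau$, and there the two parts have independent third factors $z_\sigma$ and $z_\tau$. So the $L_\sigma$ are independent, and the two probabilities agree.

For the other frames, let $\alpha,\alpha'=O(R^2)$ be the dimensions of $A,A'$. Let $\kappa,\kappa'$ be the dimensions of $\sum N_\sigma\otimes z_\sigma$ and $\sum N'_\sigma\otimes z_\sigma$. When the summands are added one at a time, $\sum N_\sigma\otimes z_\sigma$ grows by at least as much as $\sum N_\sigma$ at every step. It grows by strictly more at the first step where $\sum N_\sigma$ fails to be direct, because the $z_\sigma$ are pairwise independent. Thus $\kappa\ge\alpha$ and $\kappa'\ge\alpha'$, and one inequality is strict. Both probabilities are at most $q^{-b\kappa-a\kappa'+\alpha\alpha'\dim W}$, since the left and right conditions overlap only in $A\otimes A'\otimes W$. The spaces $A$ and $A'$ are defined over $\FF_q$, so there are at most $q^{a\alpha+b\alpha'+O(R^4)}$ frames with given $\alpha,\alpha'$. Since $0\le a-b\le R$, this proves \eqref{eq:frames}.

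Next we approximate the indicator $I_z$ of $z\in Z$ by frames, using M\"obius inversion on subspaces. Consider triples $(N,K,N')$, where $N$ lies in the left kernel of $M$, the spaces $K\subseteq N'$ lie in the right kernel, $\dim K=c\le2R$, and $\dim N=c+u$. Put $i=\dim N'/K$. Let $I'_z$ be the sum of $(-1)^iQ^{\binom i2}$ over the triples with $\dim N'\le2R$ for which $M_1,\ldots,M_h$ have a common zero in $(\PP N\times\PP K)(\Fb)$. Let $\varepsilon_z$ be the sum of $2Q^{\binom i2}$ over all triples with $\dim N'=2R+1$.

If the right kernel has dimension at most $2R$, then $I'_z=I_z$. Otherwise $\varepsilon_z\ge2$, and the identity
\[
\sum_{j<i}(-1)^jQ^{\binom j2}\qbin nj=(-1)^{i-1}Q^{\binom i2}\qbin{n-1}{i-1}
\]
gives $|I'_z|\le\varepsilon_z/2$. So $|I_z-I'_z|\le\varepsilon_z$ always, and therefore
\begin{equation}\label{eq:bonf}
\Bigl|\prod_{z\in D}I_z-\prod_{z\in D}I'_z\Bigr|\le\prod_{z\in D}(1+\varepsilon_z)-1.
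\end{equation}
In the model, the expected number of triples with given $c$ and $i$ is $O(Q^{-c(c+u)-i^2})$. When $c+i=2R+1$ we have $c^2+i^2/2\ge4R^2/3$. So $\varepsilon_z$ has expectation at most $q^{-R^2}$ in the model.

Both $\prod I'_z$ and the right side of \eqref{eq:bonf} are linear combinations of indicators of frames on $D$, with coefficients of size $q^{O(R^3)}$. By \eqref{eq:frames}, their true expectations are within $q^{-b/2}$ of their expectations in the model. Applying \eqref{eq:bonf} in both settings completes the proof.
\end{proof}

\subsection{Singular points of large degree}

Lemma~\ref{lem:generic} is not available here, because the third block is too small. Instead we fix all but one slice in the first direction and show that the last slice is rarely tangent to the common zeros of the others. The fixed slices form a uniformly random linear map $G\colon\Fb^b\otimes W\to\Fb^{a-1}$ defined over $\FF_q$.

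\begin{definition}
For a subspace $N\subseteq\Fb^b$, put $K(N)=(N\otimes W)\cap\ker G$. We say that $N$ is \defn{overloaded} if $\dim K(N)>\dim N$.
\end{definition}

\begin{lemma}\label{lem:overloaded}
The probability that there is an overloaded subspace of dimension at most $2R$ is at most $q^{-m/4}$.
\end{lemma}

\begin{proof}
Let $N$ be overloaded of least dimension $d\le2R$, and choose $K\subseteq K(N)$ of dimension $d+1$. Put $L=R^2$, and define
\[
N_t=N+FN+\cdots+F^{t-1}N,\qquad K_t=K+FK+\cdots+F^{t-1}K,\qquad\sigma_t=\dim N_t.
\]
If $\sigma_t>\sigma_{t-1}$, then $N\cap FN_{t-1}$ has dimension $d-\sigma_t+\sigma_{t-1}<d$, so it is not overloaded. Since $K\cap FK_{t-1}\subseteq K(N\cap FN_{t-1})$, we get
\begin{equation}\label{eq:growth}
\dim K_t-\dim K_{t-1}\ge\sigma_t-\sigma_{t-1}+1.
\end{equation}

Suppose that $\sigma_t=\sigma_{t-1}$ for some $t\le L$, and take the first such $t$. Then $N_{t-1}$ is defined over $\FF_q$ and has dimension $\sigma\le dL$. It is overloaded by \eqref{eq:growth}. Count the possibilities for this space and for a $(\sigma+1)$-dimensional subspace of $K(N_{t-1})$ defined over $\FF_q$. Since $a\ge b$, the probability of this case is at most
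\[
\sum_{\sigma\le dL}q^{b\sigma+\sigma(\sigma+1)\dim W-(b-1)(\sigma+1)}\le q^{-b+O(R^7)}.
\]

Otherwise $\dim K_L\ge\sigma_L+L$. Fix $d$ and $\sigma_1,\ldots,\sigma_L$. Describe $N$ by a $b\times d$ matrix $y$ whose columns are a basis, and let $\Sigma_t$ be the set of matrices that give the values $\sigma_1,\ldots,\sigma_t$. We claim that
\[
\dim\Sigma_t\le b(\sigma_t-\sigma_{t-1})+(dL)^2.
\]
Indeed, the row space $E$ of the matrix $(y,Fy,\ldots,F^{t-1}y)$ varies in a Grassmannian of dimension at most $(dL)^2$. For fixed $E$, each row of $y$ lies in $\{v:(v,Fv,\ldots,F^{t-1}v)\in E\}$. The differential of $F$ is zero, so the tangent spaces of this set lie in $\{v:(v,0,\ldots,0)\in E\}$, which has dimension $\sigma_t-\sigma_{t-1}$. This proves the claim.

Start from $\Aff^{bd}$, whose $0$-weight is $\Lambda^{bd}$. For $t=1,\ldots,L$ in turn, impose the condition that $(y,\ldots,F^{t-1}y)$ has rank at most $\sigma_t$, and discard the components that miss $\Sigma_L$. The equations have degree at most $\Lambda q^{t-1}$, so they do not increase the total $(t-1)$-weight. Each remaining component has a dense open subset in $\Sigma_t$, so passing to the $t$-weight costs a factor of at most $q^{\dim\Sigma_t}$. We end with a cover of $\Sigma_L$ whose total $L$-weight is at most $\Lambda^{bd}q^{b\sigma_L+L(dL)^2}$.

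Adjoin $d(d+1)\dim W$ free variables that express a basis of $K$ in terms of $y$. The equations $GK=0$ are linear in $G$ and quadratic in the variables. Their rank at $L$ Frobenius images is $(a-1)\dim K_L\ge(b-1)(\sigma_L+L)$. Lemma~\ref{lem:frob} bounds the probability by
\[
m^{O(bR)}q^{-(b-1)L+O(LR^6)}\le q^{-bL/2}.
\]
There are at most $(2R)^L$ choices of $d$ and the $\sigma_t$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem:independent}
Suppose that no subspace of dimension at most $2R$ is overloaded. For $0\le\tau<R$, let $y_\tau\otimes z_\tau\neq0$ and $g_\tau=y'_\tau\otimes z_\tau+y_\tau\otimes z'_\tau$ lie in $\ker G$, where the $z_\tau\in W$ are pairwise linearly independent. If $\sum g_\tau=0$, then every $g_\tau$ is zero.
\end{lemma}

\begin{proof}
Let $K_\tau$ be the span of $y_\tau\otimes z_\tau$ and $g_\tau$, and let $N_\tau$ be the smallest space with $K_\tau\subseteq N_\tau\otimes W$. Then $\dim N_\tau\le\dim K_\tau\le2$. By hypothesis these two dimensions are equal and $K(N_\tau)=K_\tau$. If they equal $2$, then $y_\tau$ and $y'_\tau$ are independent. It follows in either case that every rank-one tensor in $K_\tau$ has the form $v\otimes z_\tau$.

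It suffices to show that the sum of the $N_\tau$ is direct. Suppose that $N=\bigoplus_{\sigma<\tau}N_\sigma$ is direct, so that $K(N)=\bigoplus_{\sigma<\tau}K_\sigma$. Put $P=N\cap N_\tau$. Since $N+N_\tau$ is not overloaded, the space $K(P)=K(N)\cap K_\tau$ has dimension at least $\dim P$. If $P\ne0$, then $P$ is a line or equals $N_\tau$, and so $K(P)$ contains a rank-one tensor $v\otimes z_\tau$. One of its components is a nonzero tensor $v_\sigma\otimes z_\tau\in K_\sigma$ with $\sigma<\tau$. This is impossible, so $P=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
By Lemma~\ref{lem:thinsmall}, it suffices to show that $Z$ contains a point of degree greater than $R$ with probability at most $q^{-R/2}$. Let $(x,y,z)$ be a singular point with $\deg z>R$. Fix an index $i$ with $x_i\ne0$ and an affine chart $\Aff^h\times\Aff^{k_2}$ of $X_2$ containing the point $p$ with components $y$ and $z$. There are $m^{O(1)}$ such choices. Let $f_1,\ldots,f_a$ be the slices in the first direction, and form $G$ from the $f_l$ with $l\ne i$. These vanish at $p$, and $Jf_i(p)$ lies in the span of their vectors $Jf_l(p)$. By Lemma~\ref{lem:overloaded}, we may assume that $G$ satisfies the hypothesis of Lemma~\ref{lem:independent}.

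The space $E_p$ of Corollary~\ref{cor:tangent} consists of tensors $y'\otimes z+y\otimes z'$ in $\ker G$, and it contains $y\otimes z$. Its dimension is one more than that of the Zariski tangent space at $p$ of $\{f_l=0:l\ne i\}$. The points $z,Fz,\ldots,F^{R-1}z$ are distinct, so the spaces $E_p,\ldots,E_{F^{R-1}p}$ are independent by Lemma~\ref{lem:independent}. In particular, $p$ is $R$-rich.

Apply Lemma~\ref{lem:cut}(b) with $Y=\Aff^h$, $n'=k_2$, $\mu=k_1$, $d=R$, and $t=0$. It gives a family $\cY$ that depends only on $G$, covers all possible $p$, and satisfies $\mathbb E\,w_0(\cY)\le m^{O(h)}$. If $p\in Y'\in\cY$, then $\dim E_p\ge\dim Y'+1$. Now apply Corollary~\ref{cor:tangent} to $f_i$ on $Y'$, with $t=R$ and $\rho=R(\dim Y'+1)$. It gives the bound $O(m)w_0(Y')q^{-R}$. The total probability is at most
\[
m^{O(1)}q^{-m/4}+m^{O(h)}q^{-R}\le q^{-R/2}.\qedhere
\]
\end{proof}

\section{Further Research}\label{sec:further}

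\subsection{Many directions}
We have kept $r$ fixed, and the behavior changes when $r$ grows. Consider the format $2\times\cdots\times2$. A greedy choice gives at least $(q+1)^r/(rq)^2$ points of $\PP^1(\FF_q)^r$, any two of which differ in at least three components. Each is singular with probability $q^{-r-1}$. These events are pairwise independent, since in suitable bases any two of them involve disjoint sets of entries. Chebyshev's inequality gives
\[
\cP\le r^2q^3\Bigl(\frac q{q+1}\Bigr)^r.
\]
The conjecture of Musiker and Yu, as stated in \cite[\S1]{kl}, predicts that $\cP\to1-q^{-1}$. It therefore fails for each $q$ once $r$ is large. What is the true rate of decay?

\subsection{The error term}
We have not tried to optimize the exponent in Theorem~\ref{thm:main}. Is the error at most $q^{-cm}$ for some $c>0$ depending only on $r$? Aitken's exact formula shows that no bound of smaller order can hold in all formats.

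\subsection{Restricted entries}
Our arguments use the independence and uniformity of all the entries. It would be interesting to extend Theorem~\ref{thm:main} to hypermatrices that respect a plane partition in the sense of \cite{kl}, and to determine how large the plane partition can be before the limit changes.

\begin{thebibliography}{GKZ94}

\bibitem[Ait16]{aitken}
C.~Aitken, \emph{Nondegenerate $2\times k\times(k+1)$ hypermatrices}, arXiv:1606.04532.

\bibitem[Bea00]{beauville}
A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BK12]{bk}
A.~Bucur and K.~S. Kedlaya, \emph{The probability that a complete intersection is smooth}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 541--556.

\bibitem[EW15]{ew}
D.~Erman and M.~M. Wood, \emph{Semiample Bertini theorems over finite fields}, Duke Math. J. \textbf{164} (2015), 1--38.

\bibitem[Ful98]{fulton}
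W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GKZ94]{gkz}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Gos96]{goss}
D.~Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[Hag98]{haglund}
J.~Haglund, \emph{$q$-rook polynomials and matrices over finite fields}, Adv. in Appl. Math. \textbf{20} (1998), 450--487.

\bibitem[KL26]{kl}
B.~Koprowski and J.~B. Lewis, \emph{Enumeration of nondegenerate $2\times(k+1)\times k$ hypermatrices}, arXiv:2602.22129.

\bibitem[MY]{musiker}
G.~Musiker and J.~Yu, unpublished note, as reported in \cite{aitken} and \cite{kl}.

\bibitem[Nar25]{narayanan}
A.~K. Narayanan, \emph{Strong keys for tensor isomorphism cryptography}, MFCS 2025, LIPIcs \textbf{345}, Art.~78.

\bibitem[Poo04]{poonen}
B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2) \textbf{160} (2004), 1099--1127.

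\bibitem[RS24]{ran}
L.~Ran and S.~Samardjiska, \emph{Rare structures in tensor graphs: Bermuda triangles for cryptosystems based on the tensor isomorphism problem}, ASIACRYPT 2024; Cryptology ePrint Archive 2024/1396.

\bibitem[SV86]{sv}
K.-O. St\"ohr and J.~F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem[Woo19]{wood}
M.~M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. \textbf{141} (2019), 383--398.

\end{thebibliography}

\end{document}
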